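\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\vx}{\overline x}
\newcommand{\vy}{\overline y}
\newcommand{\vz}{\overline z}
\newcommand{\vu}{\overline u}
\newcommand{\va}{\overline a}
\newcommand{\vo}{\overline 0}
\newcommand{\ba}{\vx^2-\vx}
\newcommand{\BVP}{\mathrm{BVP}}
\newcommand{\IPS}{\mathrm{IPS}}
\newcommand{\IPSP}{\mathrm{IPS}^{\mathrm{prop}}}
\newcommand{\Rem}{\mathrm{REM}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\val}[1]{\langle #1\rangle}
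\newcommand{\monus}{\mathbin{\dot-}}

\title{IPS Lower Bounds, Extended Frege and the Shub--Smale Hypothesis:\\ How Hard is the Binary Value Principle?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alekseev, Grigoriev, Hirsch and Tzameret proved that the binary value principle $\sum_{i=1}^n2^{i-1}x_i=-1$ has no polynomial-size constant-free refutations in the Ideal Proof System (IPS), provided that multiples of factorials are hard to compute (the Shub--Smale hypothesis). We strengthen their theorem to two equivalences, and draw a consequence for propositional proofs.

\begin{description}
\item[The exact hypothesis.] Up to a polynomial, the IPS size of the principle is the least cost of computing a nonzero integer $M$ \emph{and proving} that every $k\le 2^n$ divides it, in Extended Frege with polynomial identities modulo $k$ as premises. So the lower bound needs only that no counterexample to the Shub--Smale hypothesis has short proofs of this kind. This weaker assumption is also necessary.

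\item[A stronger system, and all instances.] Suppose that IPS may use every propositional tautology as an axiom. Then the lower bound holds \emph{if and only if} the Shub--Smale hypothesis does. More generally, for every unsatisfiable system of polynomial bit length, the refutation size is determined, up to polynomial factors, by the cheapest common multiple of the primes modulo which the system is satisfiable.

\item[Extended Frege.] Together with Zhang's recent subexponential circuits for multiples of factorials, our results show that a $2^{\Omega(n)}$ IPS lower bound for the principle would imply that Extended Frege is not polynomially bounded.
\end{description}
\end{abstract}

\section{Introduction}

This paper compares three quantities: the size of algebraic refutations of a subset-sum equation, the cost of computing a multiple of a factorial, and the size of propositional proofs. The second is known to bound the first from below. We show that whatever separates these two is accounted for by the third.

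The Ideal Proof System of Grochow and Pitassi \cite{GP18} writes a Nullstellensatz refutation as an algebraic circuit. It simulates Extended Frege (EF), so superpolynomial IPS lower bounds for CNF formulas would settle a central problem of proof complexity. Much work has therefore gone into instances that do not come from formulas, and in particular into subset-sum equations. Forbes, Shpilka, Tzameret and Wigderson \cite{FSTW21} proved lower bounds for such equations when the refutation comes from a restricted circuit class; see \cite{GHT22,HLT24} for later results. For circuits of unrestricted depth and degree, Alekseev, Grigoriev, Hirsch and Tzameret \cite{AGHT24} obtained a conditional superpolynomial bound. Their theorem is our starting point.

\subsection{Background}

\paragraph{The Shub--Smale Hypothesis.}
Let $\tau(M)$ be the size of a smallest circuit that builds the integer $M$ from $0,1,-1$ by additions and multiplications, and put
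\[
\mu(N)=\min\{\tau(M): M\neq0,\ N!\mid M\}.
\]
The hypothesis of Shub and Smale \cite{SS95} states that $\mu(N)$ is not bounded by a polynomial in $\log N$. Since $\mu$ is nondecreasing, it is the same to say that $\mu(2^n)$ is not bounded by a polynomial in $n$. Cheng \cite{Che04} gave a subexponential upper bound on $\mu(2^n)$ under a conjecture on smooth numbers. Zhang \cite{Zha26a,Zha26b} has recently given unconditional ones.

\paragraph{The Binary Value Principle.}
The principle $\BVP_n$ is the equation
\[
1+x_1+2x_2+\dots+2^{n-1}x_n=0
\]
in boolean variables. It is trivial for semi-algebraic proof systems. We write $\IPS(\F)$ for the least size of a constant-free IPS refutation of a system $\F$ over $\Q$.

\begin{theorem*}[\cite{AGHT24}]
The Shub--Smale hypothesis implies that $\IPS(\BVP_n)$ is not polynomially bounded.
\end{theorem*}

This leaves open how much of the hypothesis is needed, and whether the hardness of $\BVP_n$ has any bearing on propositional proofs. On the second point, the discussion in \cite{AGHT24} is negative: its authors found no tautology whose short EF proofs would yield short refutations of $\BVP_n$. The difficulty is that IPS has no evident way to pass from the equation ``the value of this binary word is zero'' to any statement about the bits of the word.

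\subsection{Our Results and Techniques}

\subsubsection{The Exact Hypothesis}

A circuit for an integer $M$ can be evaluated modulo $k$ by a small boolean circuit, even if $M$ has exponentially many digits. So ``every $k$ with $1\le k\le2^n$ divides $M$'' is a short propositional statement in the bits of $k$. A \emph{divisibility certificate} consists of a circuit for a nonzero $M$ and an EF proof of this statement. The proof may take as premises that given polynomial identities over $\Z$ remain true when evaluated modulo $k$ (Definition~\ref{def:cert}). Let $\pi(n)$ be the least size of such a certificate.

\begin{theorem*}[Theorem~\ref{thm:main}]
Each of $\IPS(\BVP_n)$ and $\pi(n)$ is at most a fixed polynomial in $n$ and the other. In particular, $\BVP_n$ requires superpolynomial constant-free IPS refutations if and only if $\pi(n)$ is not polynomially bounded.
\end{theorem*}

Discarding the proof from a certificate gives $\mu(2^n)\le\pi(n)+n$. Hence this theorem contains that of \cite{AGHT24}. The truth of the Shub--Smale hypothesis is replaced by the absence of a certified counterexample, and nothing weaker suffices.

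\medskip\noindent\emph{Proof sketch.}
The main task is to turn a certificate into a refutation. The axiom says that a word $k\ge1$ has value zero. We follow the circuit for $M$ and derive, gate by gate, that each gate equals its remainder modulo $k$. The EF proof shows that the bits of the last remainder vanish, and so we obtain $M=0$. This argument passes only from bits to values, which avoids the difficulty described above.

It remains to discharge the premises. If an identity leaves the remainder $r$ modulo $k$, then IPS derives that $r$ has value zero. It need not be able to derive that the bits of $r$ vanish. But if they do not, then $\min(r,k-r)$ is a positive word of value zero that is at most $k/2$, and we start again with it. After $n$ rounds all the premises hold.

\subsubsection{A Stronger System, and All Instances}

Let $\IPSP$ be IPS with every propositional tautology available as an axiom (Definition~\ref{def:prop}). Its refutations are not meant to be efficiently checkable. Their role is to measure the hardness that remains when boolean reasoning is free, so that a lower bound for $\IPSP$ applies to IPS combined with any propositional proof system.

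Call a prime $p$ \emph{exceptional} for a system $\F$ of integer polynomial equations if $\F$ has a $0$-$1$ solution modulo $p$. Let $\mu(\F)$ be the least $\tau(M)$ over nonzero integers $M$ divisible by all exceptional primes. A system given by circuits has \emph{bit length} $t$ if all gates have absolute value below $2^t$ on $0$-$1$ inputs.

\begin{theorem*}[Theorem~\ref{thm:all}]
For every unsatisfiable system $\F$ of size $L$ and bit length $t$,
\[
\tfrac14(\mu(\F)-1)\ \le\ \IPSP(\F)\ \le\ O\big((\mu(\F)+L)\,t^3\big).
\]
\end{theorem*}

Consequently, the Shub--Smale hypothesis is \emph{equivalent} to a superpolynomial lower bound on $\IPSP(\BVP_n)$ (Corollary~\ref{cor:equiv}). The lower bound also holds for almost all subset-sum equations with positive $n$-bit coefficients and target $-1$ (Corollary~\ref{cor:random}), and for the version of the principle over rational functions (Theorem~\ref{thm:rational}).

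\subsubsection{Algebraic versus Propositional Proofs}

For ordinary IPS we obtain the following.

\begin{corollary*}[Corollaries~\ref{cor:bounded} and~\ref{cor:ef}]\leavevmode
\begin{enumerate}
\item Constant-free IPS has polynomial-size refutations of all unsatisfiable subset-sum equations if and only if it has them for all unsatisfiable $3$-CNFs and the Shub--Smale hypothesis is false.
\item If $\IPS(\BVP_n)$ is not bounded by a polynomial in $\mu(2^n)$, then EF is not polynomially bounded. By \cite{Zha26a}, a lower bound of $2^{\varepsilon n}$ for some $\varepsilon>0$ would suffice.
\end{enumerate}
\end{corollary*}

\subsection{Conclusions}

On systems of polynomial bit length, constant-free IPS can fail to be polynomially bounded for exactly two reasons: hard tautologies and hard factorials. The lower bound of \cite{AGHT24} captures the second reason up to a factor $O(n^3)$. Any superpolynomial improvement of it, as a function of $\mu(2^n)$, would be an Extended Frege lower bound.

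Our superpolynomial lower bounds remain conditional, and like those of \cite{AGHT24} they concern constant-free refutations. We also do not show that the Shub--Smale hypothesis itself is necessary for the lower bound in ordinary IPS. By Theorem~\ref{thm:main}, this is the question of whether $\pi(n)$ must be polynomially bounded when $\mu(2^n)$ is.

\subsection{Relation to Other Work}

\paragraph{Primes in the denominator.}
The argument of Section~\ref{sec:lower}, which clears denominators and reduces modulo a prime, is that of \cite{AGHT24}, applied to a larger proof system and to arbitrary instances. Alekseev \cite{Ale21} used the same divisibility to prove an unconditional exponential bound on the bit size of refutations of $\BVP_n$ in polynomial calculus with extension. Our main contribution is the converse direction, of which we know no earlier version. Evaluating a circuit for a factorial modulo an input is familiar from work on factoring \cite{Lip94,BCSS98}.

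\paragraph{Bit arithmetic.}
Lemma~\ref{lem:transfer} is a simple form of the binary value lemma of \cite{AGHT24}; related techniques appear in \cite{IMP20}. We include a proof because we need its size bound.

\paragraph{Propositional proofs.}
The simulation of EF by algebraic proofs goes back to \cite{Pit97,GP18}. Our identity premises are in the spirit of the identity testing axioms by which Grochow and Pitassi relate IPS to EF. Alekseev and Hirsch \cite{AH22} showed that, in polynomial calculus with extension, deriving an unsatisfiable CNF from the binary value principle takes exponential bit size. They took this as evidence that the principle does not help with lower bounds for tautologies. There is no conflict with our results, because the integer $M$ is written here as a circuit.

\section{Preliminaries}

\subsection{Algebraic Circuits}

A \emph{constant-free circuit over $\Z$} has binary gates $+$ and $\times$, and leaves labelled by variables or by $0,1,-1$. A constant-free circuit \emph{over $\Q$} may also have gates $a\div b$, where the subcircuit $b$ contains no variable and has a nonzero value. The \emph{size} $|C|$ is the number of nodes. For an integer polynomial $f$, the least size of a constant-free circuit over $\Z$ computing $f$ is $\tau(f)$. All algebraic circuits below are constant-free.

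A \emph{system} $\F=\{f_1,\dots,f_m\}$ is a list of circuits over $\Z$ in the variables $\vx=(x_1,\dots,x_n)$, read as the equations $f_i=0$. Its size is the sum of the sizes of the $f_i$. It is \emph{unsatisfiable} if it has no solution in $\{0,1\}^n$. Bit length, exceptional primes and $\mu(\F)$ are as defined in the introduction; we always take $t\ge1$.

\begin{fact}\label{fact:mu}
If $M\ne0$ is divisible by every prime $p\le2^n$, then $\mu(2^n)\le\tau(M)+n$. Moreover, $\mu(2^n)\ge n-1$.
\end{fact}
\begin{proof}
Every prime occurs in $N!$ with exponent at most $N$. So $n$ squarings turn $M$ into a multiple of $(2^n)!$. A variable-free circuit over $\Z$ of size $s$ has absolute value at most $2^{2^s}$, while $(2^n)!\ge2^{2^{n-1}}$.
\end{proof}

\subsection{Boolean Circuits and Extended Frege}

Boolean circuits use $\wedge$, $\neg$ and the constants $0,1$; other connectives are abbreviations. We identify each boolean gate with a polynomial in $\Z[\vx]$, reading $g\wedge h$ as $gh$ and $\neg g$ as $1-g$. A gate is \emph{null} if it outputs $0$ on all of $\{0,1\}^n$, that is, if its negation is a tautology.

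A \emph{word} of length $t$ is a tuple $u=(u_0,\dots,u_{t-1})$ of gates. On each input it denotes a natural number in binary. Its \emph{value} is the polynomial
\[
\val u=\sum_{i<t}2^iu_i\in\Z[\vx].
\]
For words, the expressions $u+v$, $uv$, $u\monus v$ (truncated subtraction), $\lfloor u/k\rfloor$, $u\bmod k$ and $u\le v$ stand for the outputs of the school-book circuits, which have size $O(t^2)$. In particular we use ripple-carry addition, shift-and-add multiplication and long division. Sums and products get enough bits not to overflow, $u\monus v$ has the length of $u$, and $u\bmod k$ has the length of $k$. A \emph{selection} between $u$ and $v$ is a word with bits $(c\wedge u_i)\vee(\neg c\wedge v_i)$ for some gate $c$. Minima and maxima are computed by selections.

Extended Frege \cite{CR79} reasons about circuits by introducing an extension variable for each gate, and we use this convention without comment. Circuits can be substituted for the input variables of an EF proof at polynomial cost. EF proves, gate by gate, that two copies of a circuit agree on equal inputs. We also use the following standard consequence of Cook's translation of the theory PV into EF \cite{Coo75}; see \cite[Chapter 9]{Kra95}.

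\begin{fact}\label{fact:cook}
For words of length at most $t$, EF has $\poly(t)$-size proofs of the elementary laws of $+$, $\cdot$, $\le$ and division with remainder. These include the following, where $k\ge1$ and $\circ\in\{+,\cdot\}$:
\begin{align}
&u=\lfloor u/k\rfloor\, k+(u\bmod k),\qquad u\bmod k<k,\qquad k\bmod k=0;\label{eq:div}\\
&\big((u\bmod k)\circ(v\bmod k)\big)\bmod k=(u\circ v)\bmod k;\label{eq:hom}\\
&v\le u\ \to\ (u\monus v)+v=u;\label{eq:sub}\\
&0<r<k\ \to\ 2\le 2\min(r,k\monus r)\le k;\label{eq:half}\\
&r<k\ \wedge\ \big((k\monus1)\,r\big)\bmod k=0\ \to\ r=0.\label{eq:neg}
\end{align}
\end{fact}

\subsection{Algebraic Proofs}

\begin{definition}[\cite{GP18}]
An \emph{IPS proof} of a polynomial $P(\vx)$ from $\F$ is a circuit $C(\vx,\vy,\vz)$ over $\Q$ satisfying the polynomial identities
\[
C(\vx,\vo,\vo)=0,\qquad C(\vx,\F,\ba)=P.
\]
Here $\ba$ is the list of \emph{boolean axioms} $x_i^2-x_i$, and $\vy,\vz$ are called \emph{placeholders}. A \emph{refutation} is a proof of $1$.
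\end{definition}

A clause is represented by the product of the negations of its literals. We let $\beta(S)$ be the maximum of $\IPS(\varphi)$ over unsatisfiable $3$-CNFs $\varphi$ with at most $S$ clauses.

\begin{definition}\label{def:prop}
An \emph{$\IPSP$ refutation} of $\F$ consists of a boolean circuit $B$ in the variables $\vx$, null gates $b_1,\dots,b_r$ of $B$, and an IPS refutation $C$ of $\F\cup\{b_1,\dots,b_r\}$. Its size is $|B|+|C|$, and $\IPSP(\F)$ is the least such size.
\end{definition}

Clearly $\IPSP(\F)\le\IPS(\F)$.

\subsubsection{Conventions for Building IPS Proofs}

We build a single circuit node by node, and say that $P$ is \emph{derived} once some node is an IPS proof of $P$. The axioms and the zero polynomial are derived by leaves. If $P,Q$ are derived and $A(\vx)$ is computed at some node, then one more node derives $P+Q$, or $AP$. Being derived is a property of the polynomial, so we may rewrite it freely.

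Proofs can be composed. Let $C$ be a proof of $P$ from a system $\mathcal H$, and let $\overline W(\vx)$ be a tuple of computed polynomials. Suppose that all $h(\overline W)$ for $h\in\mathcal H$, and all $W_i^2-W_i$, are derived. Feeding $\overline W$ and these proofs into $C$ then derives $P(\overline W)$ with $|C|$ more nodes.

\begin{fact}[local reasoning]\label{fact:local}
Fix $\Lambda\in\Z[w_1,\dots,w_c]$ vanishing on $\{0,1\}^c$. If $g_1,\dots,g_c$ are computed and all $g_i^2-g_i$ are derived, then $O(1)$ more nodes derive $\Lambda(g_1,\dots,g_c)$.
\end{fact}
\begin{proof}
Divide $\Lambda$ by the monic polynomials $w_i^2-w_i$. The remainder is multilinear and vanishes on $\{0,1\}^c$, so it is zero. Thus $\Lambda=\sum_iA_i\cdot(w_i^2-w_i)$ for fixed integer polynomials $A_i$.
\end{proof}

By induction, $O(|B|)$ nodes compute every gate $g$ of a boolean circuit $B$ and derive $g^2-g$. We assume this is done for every boolean gate we introduce. Fact~\ref{fact:local} has two further consequences.
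\begin{itemize}
\item If $g\vee h$ is derived, so are $g$ and $h$, because $g\,(1-(g\vee h))$ vanishes on boolean values.
\item If $\val u$ and $\val v$ are derived, so is the value of any selection $w$ between them, because $w_i-cu_i-(1-c)v_i$ vanishes on boolean values.
\end{itemize}

\section{Conditional IPS Lower Bounds}\label{sec:lower}

\subsection{Lower Bounds in the Presence of Propositional Axioms}

\begin{lemma}[cf.\ \cite{AGHT24}]\label{lem:clear}
For every circuit $C$ over $\Q$ of size $s$ there are circuits $P$ and $D$ over $\Z$, of size at most $4s+1$, such that $D$ is variable-free and nonzero, and $P=D\cdot C$ as polynomials.
\end{lemma}
\begin{proof}
Represent each node $v$ by a numerator and a denominator $(P_v,D_v)$. A leaf becomes $(v,1)$, with one shared leaf $1$. The gates $a+b$, $a\times b$ and $a\div b$ become, respectively,
\[
(P_aD_b+P_bD_a,\ D_aD_b),\qquad(P_aP_b,\ D_aD_b),\qquad(P_aD_b,\ D_aP_b).
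\]
In the last case $P_b$ is variable-free and nonzero. Hence so is every $D_v$.
\end{proof}

\begin{theorem}\label{thm:lower}
Every unsatisfiable system $\F$ satisfies $\mu(\F)\le4\,\IPSP(\F)+1$.
\end{theorem}
\begin{proof}
Let $C$ refute $\F\cup\{b_1,\dots,b_r\}$, where the $b_j$ are null, and take $P,D$ from Lemma~\ref{lem:clear}. Let $p$ be exceptional, and let $\va\in\{0,1\}^n$ solve $\F$ modulo $p$. At $\va$ the boolean axioms and the $b_j$ vanish, and the $f_i$ are multiples of $p$. As $P$ has integer coefficients,
\[
D=P\big(\va,\F(\va),\vo,\vo\big)\equiv P(\va,\vo,\vo,\vo)=0\pmod p .
\]
So $\mu(\F)\le\tau(D)\le4|C|+1$.
\end{proof}

The exceptional primes of $\BVP_n$ are exactly the primes up to $2^n$. By Fact~\ref{fact:mu},
\begin{equation}\label{eq:mubvp}
\mu(2^n)-n\le\mu(\BVP_n)\le\mu(2^n).
\end{equation}
Thus the Shub--Smale hypothesis makes $\BVP_n$ hard for $\IPSP$. Typical coefficients behave like the powers of two.

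\begin{corollary}\label{cor:random}
Let $c_1,\dots,c_n$ be independent and uniform in $\{1,\dots,2^n\}$, and let $\F=\{1+\sum_ic_ix_i\}$. With probability at least $1-(n+2)2^{-n/2}$,
\[
\IPSP(\F)\ge\tfrac14\big(\mu(2^{\lfloor n/4\rfloor})-n-1\big).
\]
\end{corollary}
\begin{proof}
Fix a prime $p\le2^{n/4}$, and suppose first that the $c_i$ are uniform modulo $p$. Two distinct nonzero $0$-$1$ vectors are linearly independent modulo $p$. Hence the $2^n-1$ nonempty subset sums are uniform and pairwise independent. By Chebyshev's inequality, they all miss $-1$ with probability at most $p/(2^n-1)$.

The true distribution of the residues is within statistical distance $np/2^n$ of uniform. So $p$ fails to be exceptional with probability at most $(n+2)p/2^n$. Sum over $p\le2^{n/4}$, and apply Fact~\ref{fact:mu} and Theorem~\ref{thm:lower}.
\end{proof}

\subsection{Refutations over Rational Functions}

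A constant-free circuit over $\Q(\lambda)$ may use the indeterminate $\lambda$ as one more constant, also inside divisors. The $\tau$-conjecture \cite{SS95} asserts that a nonzero $f\in\Z[\lambda]$ has at most $(1+\tau(f))^{O(1)}$ integer roots. It is used in \cite{AGHT24} to prove that the equation below is hard. The argument given there tolerates propositional axioms, and also works under the Shub--Smale hypothesis.

\begin{theorem}\label{thm:rational}
Let $s(n)$ be the least size of an $\IPSP$ refutation of $\lambda+\sum_{i=1}^n2^{i-1}x_i=0$ over $\Q(\lambda)$. Then $s(n)=\Omega(\mu(2^n))$. Under the $\tau$-conjecture, $s(n)\ge2^{\Omega(n)}$.
\end{theorem}
\begin{proof}
Write $s=s(n)$. The proof of Lemma~\ref{lem:clear} gives a nonzero $D\in\Z[\lambda]$ with $\tau(D)\le4s+1$ such that $P=D\cdot C$ has coefficients in $\Z[\lambda]$. For $0\le k<2^n$, set $\lambda=-k$ and let $\vx$ be the bits of $k$. All axioms vanish, so $D(-k)=0$. This proves the second claim.

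For the first claim we argue as in \cite{SS95}. Since $\deg D\le2^{4s+1}$, some integer $0\le c\le2^{4s+1}$ has $D(c)\neq0$, and then $\tau(D(c))=O(s)$. The monic polynomial $\prod_{k<2^n}(\lambda+k)$ divides $D$ in $\Z[\lambda]$. So $D(c)$ is divisible by a product of $2^n$ consecutive integers, and hence by $(2^n)!$.
\end{proof}

\section{Reasoning about Remainders within Algebraic Proofs}

\subsection{From Bits to Values}

Fix $\Phi\in\Z[w_1,\dots,w_c]$, and write $\Phi=\Phi_+-\Phi_-$, where $\Phi_\pm$ have nonnegative coefficients. Let $\vu$ be a tuple of $c$ words of length at most $t$, and write $\val\vu$ for the tuple of their values. The \emph{test} of the relation $\Phi(\vu)=0$ is the following gate: compute the words $\Phi_+(\vu)$ and $\Phi_-(\vu)$, pad them to equal length, and take the disjunction of the XORs of corresponding bits. This uses $O(t^2)$ new boolean gates. The test is null exactly when the relation holds on all inputs.

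\begin{lemma}\label{lem:transfer}
If the test of $\Phi(\vu)=0$ is derived, then $O(t^2)$ more nodes derive $\Phi(\val\vu)$.
\end{lemma}
\begin{proof}
For a full adder with inputs $a,b,c$, sum bit $s$ and carry $c'$, Fact~\ref{fact:local} derives $a+b+c-s-2c'$. Add these polynomials along a ripple-carry adder, with weight $2^i$ at position $i$. The carries cancel, and $O(t)$ nodes derive $\val u+\val v-\val{u+v}$.

The values of the $O(t)$ shifted partial products of $u$ and $v$ add up to $\val u\val v$ identically. So $O(t)$ uses of the previous step derive $\val u\val v-\val{uv}$.

If $A-A'$ and $H-H'$ are derived, then so are $(A+H)-(A'+H')$ and
\begin{equation}\label{eq:prod}
AH-A'H'=H\,(A-A')+A'\,(H-H').
\end{equation}
As $\Phi$ is fixed, $O(t^2)$ nodes therefore derive $\Phi_+(\val\vu)-\val p$ and $\Phi_-(\val\vu)-\val q$, where $p,q$ are the two words compared by the test.

From the test we derive each $p_i\oplus q_i$. Since $(p_i-q_i)(1-(p_i\oplus q_i))$ vanishes on boolean values, we derive $p_i-q_i$, and hence $\val p-\val q$. Combining the three derived polynomials gives $\Phi(\val\vu)$.
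\end{proof}

\subsection{The Remainder Lemma}

\begin{definition}
Let $G(w_1,\dots,w_c)$ be a circuit over $\Z$, let $\vu$ be a tuple of $c$ words, and let $k$ be a word. Assign a word $\rho_v$ to each node $v$ of $G$ as follows.
\begin{itemize}
\item A leaf labelled by a variable, by $0$ or by $1$ gets $u\bmod k$, where $u$ is the corresponding word.
\item A leaf labelled $-1$ gets $k\monus1$.
\item A gate $a\circ b$ gets $(\rho_a\circ\rho_b)\bmod k$.
\end{itemize}
The word at the output is $\Rem_G(\vu;k)$. For variable-free $G$ we write $\Rem_G(k)$.
\end{definition}

Whenever $k\ge1$, this word denotes the remainder of $G(\vu)$ modulo $k$. The next lemma says that if $k$ has value zero, then IPS can equate a circuit with its remainder. The cost does not depend on the magnitude of the numbers that the circuit computes.

\begin{lemma}[remainder lemma]\label{lem:rem}
Let the words $\vu$ and $k$ have length at most $t$. Suppose that $k\ge1$ on all inputs, and that $\val k$ is derived. There is a list of null gates, built with $O(|G|t^2)$ new boolean gates, from which $O(|G|t^2)$ more nodes derive
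\[
G(\val\vu)-\val{\Rem_G(\vu;k)}.
\]
Given an EF proof of $k\ge1$, EF proves that all these gates are null with additional size $\poly(|G|,t)$.
\end{lemma}
\begin{proof}
First compute $G$ on the inputs $\val\vu$, and write $\hat v$ for the polynomial obtained at a node $v$. We derive $e_v=\hat v-\val{\rho_v}$ for all $v$ in topological order. Each node contributes one test to the list.

Let $v$ be a leaf with word $u$, and put $\kappa=\lfloor u/k\rfloor$. Use the test of $u-\kappa k-\rho_v=0$. Lemma~\ref{lem:transfer} derives $\val u-\val\kappa\val k-\val{\rho_v}$. Adding $\val\kappa$ times the derived polynomial $\val k$ gives $e_v$.

Let $v$ be a leaf $-1$. Use the test of $k-1-\rho_v=0$, and subtract $\val k$ to obtain $e_v$.

Let $v=a\circ b$, and put $\kappa=\lfloor(\rho_a\circ\rho_b)/k\rfloor$. Use the test of $(\rho_a\circ\rho_b)-\kappa k-\rho_v=0$. As in the first case, we derive $\delta=(\val{\rho_a}\circ\val{\rho_b})-\val{\rho_v}$. Then, using \eqref{eq:prod} for products,
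\[
e_{a+b}=e_a+e_b+\delta,\qquad
e_{a\times b}=\hat b\,e_a+\val{\rho_a}\,e_b+\delta .
\]

All words have length $O(t)$, so each node of $G$ costs $O(t^2)$. Each tested relation is an instance of \eqref{eq:div} or \eqref{eq:sub}, given that $k\ge1$. So the tests are null, and Fact~\ref{fact:cook} supplies the EF proofs.
\end{proof}

\section{Algebraic versus Propositional Proofs}

\subsection{The Exact Hypothesis for the Binary Value Principle}

\begin{definition}\label{def:cert}
Let $k$ be a word made of $n+1$ propositional variables. A \emph{divisibility certificate for $2^n$} consists of:
\begin{enumerate}
\item a variable-free circuit $M$ over $\Z$ with a nonzero value;
\item circuits $G_1,\dots,G_\ell$ over $\Z$, where $\ell\ge0$, each computing the zero polynomial, together with tuples $\vu_1,\dots,\vu_\ell$ of words computed from $k$ by boolean circuits;
\item an EF proof of
\begin{equation}\label{eq:cert}
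\Big(1\le k\le2^n\ \wedge\ \bigwedge_{j\le\ell}\Rem_{G_j}(\vu_j;k)=0\Big)\ \longrightarrow\ \Rem_M(k)=0 .
\end{equation}
\end{enumerate}
Its size is the total size of these objects, and $\pi(n)$ is the least size of a certificate.
\end{definition}

A certificate can be checked in randomized polynomial time by identity testing. The premises $\Rem_{G_j}=0$ are true for every $k\ge1$, so $M$ is divisible by $1,\dots,2^n$. By Fact~\ref{fact:mu},
\[
\mu(2^n)\le\pi(n)+n .
\]
Conversely, any nonzero multiple of $(2^n)!$ makes \eqref{eq:cert} a tautology already with $\ell=0$. So certificates exist.

\begin{theorem}\label{thm:main}
$\pi(n)\le\poly(n,\IPS(\BVP_n))$ and $\IPS(\BVP_n)\le\poly(n,\pi(n))$.
\end{theorem}

\begin{proof}
Write $f=1+\sum_i2^{i-1}x_i$, computed by Horner's rule using additions only.

\medskip\noindent\textbf{From a refutation to a certificate.}
Let $C(\vx,y,\vz)$ be a refutation of size $s$, and take $P,D$ from Lemma~\ref{lem:clear}. Put
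\[
M=D,\qquad G_1=P(\vx,0,\vo),\qquad G_2=P(\vx,f,\ba)+(-1)\cdot M .
\]
Both $G_1$ and $G_2$ compute the zero polynomial. In both, substitute for $x_1,\dots,x_n$ the $n$ low bits of $k\monus1$, each as a word of length one. We prove \eqref{eq:cert} in EF, assuming its antecedent.

Evaluated on these bits without reduction, the Horner circuit rebuilds $k\monus 1$ one bit at a time and then adds $1$. Applying \eqref{eq:hom} at each of its gates shows that the remainder assigned to $f$ is $k\bmod k=0$. The remainder assigned to $x_i\cdot x_i+(-1)\cdot x_i$ is $0$ as well, as one sees from the two cases for $x_i$.

So the copies of $P$ in $G_1$ and $G_2$ receive equal remainders at their inputs, and produce equal remainders at their outputs. By the first premise this common remainder is $0$. The second premise now gives
\[
\big((k\monus1)\cdot\Rem_M(k)\big)\bmod k=0,
\]
and \eqref{eq:neg} yields $\Rem_M(k)=0$. The proof has size $\poly(n,s)$.

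\medskip\noindent\textbf{From a certificate to a refutation.}
Take a certificate of size $\pi(n)$. Below, ``short'' means of size $\poly(n,\pi(n))$. We define words $k^{(0)},\dots,k^{(n)}$ of length $n+1$ in the variables $\vx$. Let $k^{(0)}$ be the sum of the words $(x_1,\dots,x_n)$ and $1$. Given $k^{(i)}$, put
\[
r^{(i)}_j=\Rem_{G_j}\big(\vu_j(k^{(i)});k^{(i)}\big),\qquad
r^{(i)}=\max\big(0,r^{(i)}_1,\dots,r^{(i)}_\ell\big),
\]
and, for $i<n$,
\[
k^{(i+1)}=\begin{cases}
k^{(i)}&\text{if }r^{(i)}=0,\\
\min\big(r^{(i)},\,k^{(i)}\monus r^{(i)}\big)&\text{otherwise.}
\end{cases}
\]

\emph{The propositional part.} We claim that for $0\le i\le n$ there are short EF proofs of
\begin{equation}\label{eq:inv}
1\le k^{(i)}\le2^n,\qquad r^{(i)}<k^{(i)},\qquad r^{(i)}=0\ \vee\ k^{(i)}\le2^{n-i}.
\end{equation}
The second statement follows from the first by \eqref{eq:div}. The first and third are immediate for $i=0$. For the step there are two cases. If $r^{(i)}=0$, then $k^{(i+1)}=k^{(i)}$; the words $r^{(i+1)}$ and $r^{(i)}$ are then outputs of the same circuit on equal inputs, so $r^{(i+1)}=0$. If $r^{(i)}\ne0$, then $k^{(i)}\le2^{n-i}$, and \eqref{eq:half} gives $1\le k^{(i+1)}\le2^{n-i-1}$. Each step adds a short piece to the proof, which establishes the claim.

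For $i=n$, the statements \eqref{eq:inv} force $r^{(n)}=0$. So $k^{(n)}$ satisfies the antecedent of \eqref{eq:cert}. Substituting $k^{(n)}$ into the proof in the certificate, we obtain a short EF proof of
\begin{equation}\label{eq:final}
\Rem_M(k^{(n)})=0 .
\end{equation}

\emph{The algebraic part.} By Lemma~\ref{lem:ef}, a gate whose nullity has a short EF proof has a short IPS proof from the boolean axioms. By \eqref{eq:inv} and Fact~\ref{fact:cook}, this covers every test used below. We derive $\val{k^{(i)}}$ from the axiom $f$ by induction on $i$.

Lemma~\ref{lem:transfer} derives $\val{k^{(0)}}-f$, and hence $\val{k^{(0)}}$. Suppose that $\val{k^{(i)}}$ is derived. Since $G_j$ computes the zero polynomial, Lemma~\ref{lem:rem} derives $\val{r^{(i)}_j}$ for every $j$. The word $r^{(i)}$ is obtained from these words and $0$ by selections, so $\val{r^{(i)}}$ is derived. Lemma~\ref{lem:transfer}, applied to the relation
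\[
(k^{(i)}\monus r^{(i)})+r^{(i)}-k^{(i)}=0,
\]
then lets us derive $\val{k^{(i)}\monus r^{(i)}}$. The word $k^{(i+1)}$ is obtained by selections from $k^{(i)}$, $r^{(i)}$ and $k^{(i)}\monus r^{(i)}$. So $\val{k^{(i+1)}}$ is derived. Each round adds only polynomially many nodes to the circuit.

Finally, Lemma~\ref{lem:rem} with modulus $k^{(n)}$ derives $M-\val{\Rem_M(k^{(n)})}$. By \eqref{eq:final} and Lemma~\ref{lem:ef}, every bit of $\Rem_M(k^{(n)})$ is derived. Hence the nonzero constant $M$ is derived. Dividing by the circuit $M$ gives a short refutation.
\end{proof}

The refutation uses a single division, at its output. So the theorem also holds for IPS over $\Z$, where a refutation is a proof of any nonzero integer.

\subsection{Arbitrary Systems}

\begin{theorem}\label{thm:all}
Let $\F$ be an unsatisfiable system of size $L$ and bit length $t$, and put $S=(\mu(\F)+L)\,t^3$. Then
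\[
\tfrac14(\mu(\F)-1)\le\IPSP(\F)\le O(S),\qquad
\IPS(\F)\le O\big(S+\beta(O(S))\big).
\]
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{thm:lower}. In $\IPSP$ every null gate may serve as an axiom. So Lemma~\ref{lem:transfer} applies to any relation between words that is true on all inputs, and Lemma~\ref{lem:rem} needs no EF proofs. We represent an integer by a pair $u=(u^+,u^-)$ of words, with $\val u=\val{u^+}-\val{u^-}$. A fixed polynomial relation between such pairs is a fixed polynomial relation between words.

\emph{Step 1: the values of the axioms.}
For each node $v$ of $\F$, let a boolean circuit compute its value on $0$-$1$ inputs as a pair $u_v$ of words of length $t$. We derive $v-\val{u_v}$ by induction. For a leaf this is an instance of Lemma~\ref{lem:transfer}. For $v=a\circ b$, that lemma derives $(\val{u_a}\circ\val{u_b})-\val{u_v}$. The induction hypothesis and \eqref{eq:prod} give $v-(\val{u_a}\circ\val{u_b})$, and we add the two. Using the axioms $f_i$, we obtain all $\val{u_{f_i}}$. This step costs $O(Lt^2)$.

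\emph{Step 2: their greatest common divisor.}
On each input let $g_0=0$ and $g_i=\gcd(g_{i-1},f_i)$. The extended Euclidean algorithm gives a boolean circuit of size $O(t^3)$ that computes the word $g_i$, and $O(t)$-bit integers $\alpha_i,\gamma_i$, with
\[
g_i-\alpha_ig_{i-1}-\gamma_iu_{f_i}=0 .
\]
Lemma~\ref{lem:transfer} for this relation derives $\val{g_i}$ from $\val{g_{i-1}}$ and $\val{u_{f_i}}$. So $\val g$ is derived for $g=g_m$, at cost $O(Lt^3)$.

\emph{Step 3: reduction modulo $g$.}
Since $\F$ is unsatisfiable, $1\le g<2^t$ on every input. Every prime factor of $g$ is exceptional, and occurs with exponent less than $t$. Take a circuit attaining $\mu(\F)$ and square it $\lceil\log_2t\rceil$ times. The resulting $M\neq0$ is divisible by $g$ on every input. So all bits of $\Rem_M(g)$ are null, and we add them as axioms. Lemma~\ref{lem:rem} now derives $M$ at cost $O((\mu(\F)+\log t)t^2)$. Division by $M$ completes an $\IPSP$ refutation of size $O(S)$.

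For the last inequality, derive the null gates used in this refutation by Lemma~\ref{lem:cnf}, and feed the resulting proofs into their placeholders.
\end{proof}

\subsection{Consequences}

An exceptional prime of an unsatisfiable system divides a nonzero value of some $f_i$. So for systems of bit length $t$,
\begin{equation}\label{eq:universal}
\mu(\F)\le\mu(2^t).
\end{equation}

\begin{corollary}\label{cor:equiv}
We have $\frac14(\mu(2^n)-n-1)\le\IPSP(\BVP_n)\le O(n^3\mu(2^n))$. The following are equivalent.
\begin{enumerate}
\item The Shub--Smale hypothesis holds.
\item $\IPSP(\BVP_n)$ is not polynomially bounded.
\item No polynomial in $L$ and $t$ bounds $\IPSP(\F)$ for all unsatisfiable systems of size $L$ and bit length $t$.
\end{enumerate}
\end{corollary}
\begin{proof}
The principle has size $O(n)$ and bit length $n+1$. The bounds follow from Theorem~\ref{thm:all}, \eqref{eq:mubvp} and Fact~\ref{fact:mu}. They show that 1 implies 2, and 2 clearly implies 3. If 1 fails, then Theorem~\ref{thm:all} and \eqref{eq:universal} show that 3 fails.
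\end{proof}

A \emph{subset-sum equation} is one linear equation in boolean variables, with integer coefficients written in binary.

\begin{corollary}\label{cor:bounded}
The following are equivalent.
\begin{enumerate}
\item The Shub--Smale hypothesis is false and $\beta$ is polynomially bounded.
\item $\IPS(\F)\le\poly(L,t)$ for all unsatisfiable systems of size $L$ and bit length $t$.
\item All unsatisfiable subset-sum equations have constant-free IPS refutations of polynomial size.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{thm:all} and \eqref{eq:universal} show that 1 implies 2, and 3 is a special case of 2. Assume 3. Applying it to $\BVP_n$ shows that the Shub--Smale hypothesis is false.

Let $\varphi$ be an unsatisfiable $3$-CNF, and let $\sigma_j(\vx)$ be the sum of the literals of its $j$th clause. With new boolean variables $v_j,v'_j$, consider
\[
\sum_j4^j\big(\sigma_j+v_j+v'_j-3\big)=0 .
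\]
Each bracket lies between $-3$ and $2$. In a solution, the first nonzero bracket would be divisible by $4$. So all brackets vanish, and all $\sigma_j\ge1$. Hence the equation is unsatisfiable, and has a polynomial-size refutation.

Substitute for $v_j$ and $v'_j$ the gates ``$\sigma_j\le2$'' and ``$\sigma_j\le1$''. On boolean values, the $j$th bracket becomes $-1$ if the clause is false and $0$ otherwise. So its sum with the clause polynomial vanishes there, and Fact~\ref{fact:local} derives the bracket from the clause. By composition, $\varphi$ has a polynomial-size refutation.
\end{proof}

The second part of the next corollary is the only result here that depends on \cite{Zha26a}. From that paper we use only the unconditional bound $\mu(N)=N^{o(1)}$.

\begin{corollary}\label{cor:ef}\leavevmode
\begin{enumerate}
\item If EF is polynomially bounded, or if $\beta$ is, then $\IPS(\BVP_n)\le\poly(\mu(2^n))$. In that case $\IPS(\BVP_n)$ is superpolynomial if and only if the Shub--Smale hypothesis holds.
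\item If $\IPS(\BVP_n)\ge2^{\varepsilon n}$ for some $\varepsilon>0$ and infinitely many $n$, then neither EF nor $\beta$ is polynomially bounded.
\end{enumerate}
\end{corollary}
\begin{proof}
Recall that $n\le\mu(2^n)+1$. Suppose that EF is polynomially bounded. Take $M$ attaining $\mu(2^n)$, and $\ell=0$, in Definition~\ref{def:cert}. This gives $\pi(n)\le\poly(\mu(2^n))$, and Theorem~\ref{thm:main} applies. If $\beta$ is polynomially bounded, use Theorem~\ref{thm:all} instead. With the lower bound in Corollary~\ref{cor:equiv}, this proves the first part. The second part follows because $\poly(\mu(2^n))=2^{o(n)}$.
\end{proof}

\appendix
\section{Deriving Null Gates in IPS}

The following lemmas are versions of the standard simulations \cite{Pit97,GP18}. We prove them in the constant-free form used above.

\begin{lemma}\label{lem:ef}
If EF has a proof of size $S$ that a gate $b$ is null, then $b$ has an IPS proof of size $\poly(S)$ from the boolean axioms. The proof uses no division.
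\end{lemma}
\begin{proof}
In the EF proof, replace each extension variable by its defining circuit, and every remaining variable outside $\vx$ by $0$. All lines become gates of one boolean circuit of size $O(S)$. We derive $1-h$ for each line $h$ in turn.

An extension axiom becomes $g\leftrightarrow g$, and Fact~\ref{fact:local} applies. Otherwise $h$ follows from earlier lines $h_1,\dots,h_c$, with $c\ge0$, by one of finitely many rules. The product $(1-h)h_1\cdots h_c$ is a fixed polynomial in the gates substituted into the rule. By soundness it vanishes on boolean values, so it is derived. Now
\[
1-h=(1-h)\,h_1\cdots h_c+(1-h)\sum_{i\le c}h_1\cdots h_{i-1}\,(1-h_i)
\]
is derived too. The last line is $\neg b$, and $1-\neg b=b$.
\end{proof}

\begin{lemma}\label{lem:cnf}
Any set of null gates of a boolean circuit $B$ can be derived from the boolean axioms with $O\big(|B|+\beta(O(|B|))\big)$ nodes in total.
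\end{lemma}
\begin{proof}
It suffices to derive the disjunction $b$ of these gates. Form the $3$-CNF with one variable for each gate, the usual clauses defining the gates, and the unit clause asserting $b$. It is unsatisfiable, so it has a refutation of size at most $\beta(O(|B|))$.

Replace each variable by the polynomial of its gate. The defining clauses and the boolean axioms become polynomials that Fact~\ref{fact:local} derives from $\ba$. Feed these proofs into the refutation, keeping only the placeholder $w$ of the unit clause. The result is a circuit $C(\vx,w,\vz)$ with
\[
C(\vx,0,\vo)=0,\qquad C(\vx,1-b,\ba)=1 .
\]

By the first identity, $C(\vx,w,\vo)=w\,E(\vx,w)$ for a polynomial $E$. This polynomial has a circuit of size $O(|C|)$. Indeed, for a node $v$ of $C(\vx,w,\vo)$, put $v_0=v|_{w=0}$ and $\Delta v=(v-v_0)/w$. Then $\Delta w=1$, all other leaves have $\Delta v=0$, and
\[
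\Delta(a+c)=\Delta a+\Delta c,\qquad
\Delta(ac)=c\,\Delta a+a_0\,\Delta c,\qquad
\Delta(a\div c)=(\Delta a)\div c .
\]

The circuit $C(\vx,1-b,\vz)-C(\vx,1-b,\vo)$ is a proof of $1-(1-b)E(\vx,1-b)$ from the boolean axioms. Multiply it by $b$, and add $E(\vx,1-b)$ times the derived polynomial $b-b^2$. This derives $b$.
\end{proof}

\end{document}
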